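\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Compact support of the $\La$-Fleming-Viot process]
{A short proof of the compact support property for the $\La$-Fleming-Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zhou proved that, under a condition with exponent $\al$ on the
coalescence rates, the support of the $\La$-Fleming-Viot process with Brownian
motion is compact at each fixed positive time and has Hausdorff dimension at
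most $2/\al$. We give a short proof that does not use the genealogy. Gronwall's
inequality, applied to the Laplace functional of one explicit function, shows
that the process charges on average $O(r^{-2/\al})$ cubes of a grid of mesh
$r$. Both assertions follow, and so does finiteness of the
$2/\al$-dimensional Hausdorff measure of the support.
\end{abstract}
\maketitle

\section{Introduction}

The $\La$-Fleming-Viot process models a population of constant size in which a
single individual may replace a positive fraction of the others. Its values are
probability measures on a space of types. Here that space is $\RR^d$, and types
change by Brownian motion.

In the classical case $\La=\delta_0$, Dawson and Hochberg \cite{DH} proved that
the support at a fixed positive time is compact and of Hausdorff dimension at
most two. Liu and Zhou \cite{LZ1} extended this to $\La$-coalescents that come
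down from infinity at a polynomial speed. Their proof estimates the time the
coalescent needs to reach $m$ blocks, locates the ancestors of the population
along a sequence of such times, and adds up their maximal Brownian
displacements with the help of the Borel-Cantelli lemma. In \cite{LZ2,LZ3} they
refined this chaining argument to obtain moduli of continuity and statements
valid at all times simultaneously.

For super-Brownian motion there is an analytic route, due to Iscoe \cite{Is}
and to Dawson, Iscoe and Perkins \cite{DIP}. The Laplace functional is governed
by a semilinear heat equation, and solutions that blow up on a set control the
probability of charging that set. Fleming-Viot processes are not infinitely
divisible, and this is cited in \cite{LZ2,LZ3} as an obstacle to carrying over
superprocess methods.

In this paper we show that the analytic route does work, and that it gives the
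main theorem of \cite{LZ1} in a few lines of calculus. The point is that the
Laplace functional of the $\La$-Fleming-Viot process evolves like that of a
superprocess with branching mechanism $\psi$, except that $\psi(f)$ is replaced
by $\psi(f-Z)$, where $Z$ is the population mean of the test function $f$. The
error caused by this centering is absorbed by Gronwall's inequality. We then
take for $f$ an explicit supersolution that blows up on a cube, and sum over the
cubes of a grid. We need no ancestral lines, no estimate on the time to come
down from infinity, no Brownian maximal inequality and no chaining.

The use of singular test functions is taken from \cite{Is,DIP}. Related
comparisons were made for the heat equation with Wright-Fisher noise by Tribe
\cite{Tr} and by Barnes, Mytnik and Sun \cite{BMS}. The function $\psi$ and its
relation to the coalescence rates come from Bertoin and Le Gall \cite{BLG}, and
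our supersolution imitates the very singular solution of Brezis, Peletier and
Terman \cite{BPT}. No result of these papers is assumed. The only fact about
the process that we quote is the exchangeability of the particle system that
defines it.

Section \ref{s2} fixes the notation for the coalescence rates. Section \ref{s3}
defines the process and computes its Laplace functional. The theorem is stated
and proved in Section \ref{s4}.

\section{The $\La$-coalescent}\label{s2}

Let $\La$ be a finite measure on $[0,1]$. In the $\La$-coalescent of Pitman
\cite{Pi} and Sagitov \cite{Sa}, any given $k$ out of $b$ blocks merge at rate
\[
\la_{b,k}=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\,\La(dx),\qquad 2\le k\le b.
\]
Only these numbers will be used, not the coalescent itself. For $b>m\ge2$, the
rate of decrease of the number of blocks, truncated below at $m$, is
\[
\gamma_{b,m}=\sum_{k=2}^b\min\{k-1,\,b-m\}\binom bk\la_{b,k}.
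\]
This is the quantity denoted by $\gamma_{b,m}$ in \cite{LZ1}. Put
\[
\psi(q)=\int_{[0,1]}(e^{-qx}-1+qx)\,x^{-2}\,\La(dx),\qquad q\in\RR.
\]
Here and below, integrands containing $x^{-2}$ are extended to $x=0$ by
continuity. The function $\psi$ is nonnegative on all of $\RR$ and
nondecreasing on $[0,\infty)$. The formula for the mean of a binomial
distribution and the inequality $1-x\le e^{-x}$ give
\begin{equation}\label{gammapsi}
\gamma_{b,m}\le\sum_{k=2}^b(k-1)\binom bk\la_{b,k}
=\int_{[0,1]}\big((1-x)^b-1+bx\big)x^{-2}\,\La(dx)\le\psi(b).
\end{equation}

\section{The $\La$-Fleming-Viot process and its Laplace functional}\label{s3}

\subsection{The lookdown construction}
As in \cite{LZ1}, we define the process through the particle system of Donnelly
and Kurtz \cite{DK}; see also Birkner and Blath \cite{BB}. Particles
$X_1(s),X_2(s),\ldots$ in $\RR^d$ start from an arbitrary exchangeable
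configuration. For each $n$, the first $n$ of them form a Markov process. They
perform independent standard Brownian motions, and each set
$J\subset\{1,\ldots,n\}$ with $|J|=k\ge2$ has a birth event at rate
$\la_{n,k}$. At this event the levels in $J$ all receive the position held by
level $\min J$. The remaining $n-k$ levels receive, in order, the old positions
of the lowest $n-k$ levels other than $\min J$.

The sequence $(X_i(s))_{i\ge1}$ is exchangeable for every $s\geq0$ \cite{DK,BB}.
Its limiting empirical measure $X(s)$ is the \emph{$\La$-Fleming-Viot process
with underlying Brownian motion}. By de Finetti's theorem, given $X(s)$ the
positions $X_i(s)$ are independent with law $X(s)$.

\subsection{The Laplace functional}
Write $\langle\mu,g\rangle=\int g\,d\mu$. For $0\le S<T$, a \emph{test function}
is a smooth function $f:[S,T]\times\RR^d\to[0,\infty)$ which is bounded and has
bounded derivatives. We set
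\[
f_s=f(s,\cdot),\qquad \cA f_s=\partial_sf_s+\tfrac12\Delta f_s,\qquad
Z_s=\langle X(s),f_s\rangle .
\]
Formulas for time derivatives of expectations are meant in integrated form.

\begin{lemma}\label{laplace}
For every test function $f$,
\[
\frac d{ds}\,\EE\big[1-e^{-Z_s}\big]
=\EE\Big[e^{-Z_s}\big\langle X(s),\,\cA f_s-\psi(f_s-Z_s)\big\rangle\Big].
\]
\end{lemma}

\begin{proof}
Given $X(s)$, the product $\prod_{i\le n}f_s(X_i(s))$ has mean $Z_s^n$. A birth
event with $|J|=k$ repeats one factor $k$ times and keeps $n-k$ other factors,
which changes the conditional mean to $\langle X(s),f_s^k\rangle Z_s^{n-k}$.
Dynkin's formula for the first $n$ particles therefore gives, with $s$ omitted
on the right,
\[
\frac d{ds}\,\EE Z_s^n=\EE\Big[nZ^{n-1}\langle X,\cA f\rangle
+\sum_{k=2}^n\binom nk\la_{n,k}\,Z^{n-k}\langle X,f^k-Z^k\rangle\Big].
\]
Multiply by $(-1)^n/n!$ and sum over $n\ge 0$. Since $f$, $\cA f$ and the
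$\la_{n,k}$ are bounded, all series converge absolutely and uniformly. The first
terms in the bracket add up to $-e^{-Z}\langle X,\cA f\rangle$. With $n=j+k$,
the other terms add up to
\begin{align*}
&\int_{[0,1]}\sum_{j\ge0}\frac{(-(1-x)Z)^j}{j!}
\sum_{k\ge2}\frac{(-x)^k}{k!}\langle X,f^k-Z^k\rangle\,\frac{\La(dx)}{x^2}\\
&\qquad=e^{-Z}\int_{[0,1]}\big\langle X,e^{-x(f-Z)}-1\big\rangle\,
\frac{\La(dx)}{x^2}
=e^{-Z}\big\langle X,\psi(f-Z)\big\rangle ,
\end{align*}
where both equalities use $\langle X,f-Z\rangle=0$.
\end{proof}

\section{The compact support property}\label{s4}

\subsection{The main result}
For $r>0$, let $N_r(T)$ be the number of closed cubes $r(v+[0,1]^d)$,
$v\in\ZZ^d$, to which $X(T)$ gives positive mass. The following contains
Theorem 4.1 of \cite{LZ1}. The assumption $\La(\{1\})=0$ made there is not
needed.

\begin{theorem}\label{main}
Let $d\geq1$. Suppose that, for some $C,\al>0$ and all large $m$,
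\begin{equation}\label{hyp}
\sum_{b=m+1}^\infty\gamma_{b,m}^{-1}\le Cm^{-\al}.
\end{equation}
Then there is a constant $K$, depending only on $\La$, $\al$ and $d$, such that
\begin{equation}\label{count}
\EE N_r(T)\le Kr^{-2/\al}\qquad\text{for all } T>0
\text{ and } 0<r\le\min\{1,\sqrt T\}.
\end{equation}
In particular, for each $T>0$, almost surely $\supp X(T)$ is compact, has
finite $2/\al$-dimensional Hausdorff measure, and has Hausdorff dimension at
most $2/\al$.
\end{theorem}

\subsection{An estimate on the Laplace functional}

\begin{lemma}\label{compare}
Under \eqref{hyp} there are constants $c,\kappa>0$, depending only on $\La$ and
$\al$, such that every test function on $[S,T]\times\RR^d$ with
$\cA f\le cf^{1+\al}$ satisfies
\[
\EE\big[1-e^{-Z_T}\big]\le e^{\kappa(T-S)}\,\EE Z_S .
\]
\end{lemma}

\begin{proof}
Let $q$ be large and $m=\lfloor q/2\rfloor$. By \eqref{gammapsi} and
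\eqref{hyp},
\[
\frac m{\psi(q)}\le\sum_{b=m+1}^{2m}\gamma_{b,m}^{-1}\le Cm^{-\al}.
\]
Hence there are $c,q_0>0$ with $\psi(q)\ge c(2q)^{1+\al}$ for $q\ge q_0$. It
follows that
\begin{equation}\label{center}
cw^{1+\al}-\psi(w-z)\le c(2z+2q_0)^\al\,w\qquad\text{for all } w,z\ge0.
\end{equation}
Indeed, if $w\le2z+2q_0$ this holds because $\psi\ge0$. Otherwise
$w-z\ge w/2\ge q_0$, and the left side is at most $0$.

Choose $\kappa$ so that $c(2z+2q_0)^\al z\le\kappa(e^z-1)$ for all $z\ge0$.
Lemma \ref{laplace} and \eqref{center}, with $w=f_s(y)$ and $z=Z_s$, give
\[
\frac d{ds}\,\EE\big[1-e^{-Z_s}\big]
\le\EE\big[e^{-Z_s}c(2Z_s+2q_0)^\al Z_s\big]
\le\kappa\,\EE\big[1-e^{-Z_s}\big].
\]
Now apply Gronwall's inequality and $1-e^{-Z_S}\le Z_S$.
\end{proof}

\subsection{An explicit supersolution}
Fix a smooth function $\rho$ on $\RR^d$ that vanishes on $[0,1]^d$ and equals
$|y|$ outside a bounded set. Both $\nabla\rho$ and $\Delta(\rho^2)$ are bounded,
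so for a small enough $\delta>0$ the function $h=\delta\rho^2$ satisfies
\begin{equation}\label{h}
|\nabla h|^2\le h,\qquad|\Delta h|\le1 .
\end{equation}
Since $h(y)=\delta|y|^2$ for large $|y|$, we also have
\[
M:=\sup_{y\in\RR^d}\sum_{v\in\ZZ^d}e^{-h(y-v)}<\infty .
\]
With $c$ as in Lemma \ref{compare}, define $A>0$ by
$A^\al=e^{1+\al}/(2\al c)$.

\begin{lemma}\label{super}
For $r>0$ and $v\in\ZZ^d$, the function
\[
u_v(t,y)=A\,t^{-1/\al}\exp\big(-r^2h(y/r-v)/t\big),\qquad t>0,\ y\in\RR^d,
\]
satisfies $\frac12\Delta u_v-\partial_tu_v\le cu_v^{1+\al}$.
\end{lemma}

\begin{proof}
The function $g(y)=r^2h(y/r-v)$ also satisfies \eqref{h}. Using this and then
$a\le e^{a-1}$, we get
\begin{align*}
\frac{\frac12\Delta u_v-\partial_tu_v}{u_v}
&=\frac{|\nabla g|^2}{2t^2}-\frac{\Delta g}{2t}+\frac1{\al t}-\frac g{t^2}\\
&\le\frac1{2\al t}\Big(2+\al-\frac{\al g}t\Big)
\le\frac{e^{1+\al}}{2\al t}\,e^{-\al g/t}=cu_v^\al .\qedhere
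\end{align*}
\end{proof}

\subsection{The compact support property for the $\La$-Fleming-Viot process}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\ep<r^2\le\min\{1,T\}$, and put $S=T+\ep-r^2$ and $Q_v=r(v+[0,1]^d)$.
Then $f(s,y)=u_v(T+\ep-s,y)$ is a test function on $[S,T]\times\RR^d$, and
$\cA f\le cf^{1+\al}$ by Lemma \ref{super}. At the two endpoints,
\[
f_T\ge A\ep^{-1/\al}\mathbf 1_{Q_v},\qquad
f_S(y)=Ar^{-2/\al}e^{-h(y/r-v)} .
\]
Apply Lemma \ref{compare} for each $v$ and sum. Since $X(S)$ has total mass one,
\[
\sum_{v\in\ZZ^d}\EE\Big[1-\exp\big(-A\ep^{-1/\al}X(T)(Q_v)\big)\Big]
\le e^{\kappa}AM\,r^{-2/\al}.
\]
As $\ep\downarrow0$ the left side increases to $\EE N_r(T)$. This proves
\eqref{count} with $K=e^\kappa AM$.

So almost surely only finitely many $Q_v$ have positive mass. Their union is a
compact set of full mass, and hence contains $\supp X(T)$, which is therefore
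compact. Each cube has diameter $r\sqrt d$, so the $2/\al$-dimensional Hausdorff
measure of $\supp X(T)$ is at most
\[
d^{1/\al}\liminf_{n\to\infty}n^{-2/\al}N_{1/n}(T).
\]
By \eqref{count} and Fatou's lemma this is almost surely finite. The bound on
the dimension follows.
\end{proof}

\begin{remark}
By \eqref{count}, the series $\sum_n n^{-2}2^{-2n/\al}N_{2^{-n}}(T)$, taken over
large $n$, has finite mean. Thus the upper Minkowski dimension of $\supp X(T)$
is also at most $2/\al$ almost surely.
\end{remark}

\subsection{Examples}
The examples of \cite{LZ1} can be checked from
$\gamma_{b,m}\ge\binom b2\la_{b,2}$. If $\La(\{0\})>0$, then
$\la_{b,2}\ge\La(\{0\})$, and \eqref{hyp} holds with $\al=1$. If
$\La(dx)\ge ax^{-\al}dx$ near $0$ for some $a>0$ and $\al\in(0,1)$, then for
large $b$
\[
\la_{b,2}\ge a\,(1-1/b)^{b-2}\int_0^{1/b}x^{-\al}\,dx\ge\frac ae\,b^{\al-1},
\]
and \eqref{hyp} holds with this $\al$. In particular, for $\beta\in(1,2)$ the
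Beta$(2-\beta,\beta)$-Fleming-Viot process has, at each fixed positive time, a
compact support of dimension at most $2/(\beta-1)$.

\end{document}
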